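\documentclass[a4paper,12pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem*{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\renewcommand{\labelenumi}{\roman{enumi})}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\MM}{\mathfrak M}
\newcommand{\vs}{\vspace{5mm}}

\begin{document}

\begin{center}
{\Large\sc On the stationary phase formula\\ for the Mellin transform.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
By a theorem of Garc\'{\i}a L\'opez, the formal germ at infinity of the Mellin transform of a holonomic $\C[z,z^{-1}]\langle z\partial_z\rangle$-module is the direct sum of the local Mellin transforms of its germs. In this note we deduce this theorem from the Chinese remainder theorem, by means of one short exact sequence.
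\end{abstract}

{\bf 1. Introduction.}

A stationary phase formula describes the germ at infinity of an integral transform as a sum of local contributions. For the $\ell$-adic Fourier transform such a formula is due to G. Laumon \cite{Lau}. For the Fourier transform of holonomic $\mathcal D$-modules on the line it was proved by R. Garc\'{\i}a L\'opez \cite{GL1}, after the cases treated in \cite{Mal} and \cite{Sab}; see also \cite{BE}, \cite{Fa}. D. Arinkin \cite{Ari} showed that it follows by adjunction, once the local Fourier transforms have been constructed, using Tate vector spaces, as equivalences onto the summands of the slope decomposition.

The Mellin transform of a $\mathcal D$-module was introduced by F. Loeser and C. Sabbah \cite{LS}. Local Mellin transforms in the style of \cite{Ari} were constructed by A. Graham-Squire \cite{GS} and, at finite points of the dual line, by M. Herrad\'on Cueto \cite{HC}. In \cite{GL2}, Garc\'{\i}a L\'opez defined microlocal functors $\MM^{(\star,\infty)}$, $\star\in\C\cup\{\infty\}$, which need none of the hypotheses of \cite{GS}, together with natural maps $\Xi_\star$ from the global transform to the local ones. He proved the following result (\cite[Theorem 4]{GL2}; all definitions are recalled below).

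\begin{Theorem}
For every holonomic $\C[z,z^{-1}]\langle z\partial_z\rangle$-module $\M$, with singular set $S(\M)$, the maps $\Xi_\star$ give a functorial isomorphism of difference modules over $\C((\theta))$
\[
\Xi:\ \MM(\M)_{\infty}\stackrel{\sim}{\longrightarrow}\bigoplus_{\star\in S(\M)\cup\{0,\infty\}}\MM^{(\star,\infty)}(\M_\star).
\]
\end{Theorem}

The proof in \cite{GL2} shows that each $\Xi_\star$ is onto, separates the summands by their slopes and horizontal zeros, and then compares dimensions. It uses the formal classification of difference modules, local and global Newton polygons, the extension of formal germs to global modules, and division and flatness theorems for microdifference operators.

The proof given here uses none of these, and computes no slope or dimension. We write the two sides as the cokernels of a single operator $P$, acting on a global ring $B$ and on a sum $B_T$ of rings of local operators. The new point is that the quotient $B_T/B$ is a full space of Laurent series $H((\theta))$. On this space $P$ is triangular, and its diagonal term is invertible by the Chinese remainder theorem, so the two cokernels agree. The rings, functors and maps in the statement are those of \cite{GL2}. Lemma~\ref{tri} is the classical inversion of an elliptic symbol, and $H$ is a variant of the space of r\'epartitions modulo functions on a curve (\cite[Chapitre II]{Se}).

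Modules are left modules. As in \cite{GL2}, a module over a ring of differential operators in one variable is called holonomic if it is isomorphic to the quotient of that ring by a non-zero left ideal. We put $\C^*=\C\smallsetminus\{0\}$.

\vs

{\bf 2. Difference modules and formal germs.}

Put $K=\C((\theta))$ and $\eta=\theta^{-1}$. Let $B=K\langle\Phi,\Phi^{-1}\rangle$ be the ring of skew Laurent polynomials in which $\Phi f(\eta)=f(\eta+1)\Phi$ for $f\in K$. A difference module is a $B$-module of finite dimension over $K$.

Put $A=\C[z,z^{-1}]$ and $R=A\langle z\partial_z\rangle$. We regard $R$ as a subring of $B$ by setting
\[
z=\Phi,\qquad -z\partial_z=\eta .
\]
The Mellin transform $\MM(\M)$ of an $R$-module $\M$ is $\M$ itself, viewed over $\C[\eta]\langle\Phi,\Phi^{-1}\rangle$. Its germ at infinity is
\[
\MM(\M)_\infty=K\otimes_{\C[\eta]}\M=B\otimes_R\M .
\]

\begin{Lemma}\label{cyc}
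If $\M$ is holonomic, then $\MM(\M)_\infty\cong B/BP$ for some non-zero $P\in B$. In particular, it is a difference module.
\end{Lemma}

\begin{proof}
If $\M=R/I$ with $I\neq0$, then $\MM(\M)_\infty=B/BI$. By euclidean division, the left ideal $BI\cap K\langle\Phi\rangle$ of $K\langle\Phi\rangle$ has a generator $P\neq 0$, and $BI=BP$ because $\Phi$ is invertible. If $P=\sum_{k=a}^b f_k\Phi^k$ with $f_af_b\neq0$, the relations $\Phi^jP=0$, $j\in\mathbb Z$, show that the $\Phi^k$ with $a\leqslant k<b$ span $B/BP$ over $K$.
\end{proof}

At a point $\star\in\C\cup\{\infty\}$ we use the coordinate $x=z-\star$, or $x=z^{-1}$ if $\star=\infty$, and we put
\[
A_\star=\begin{cases}\C[[x]]&\text{if }\star\in\C^*,\\ \C((x))&\text{if }\star\in\{0,\infty\},\end{cases}
\qquad\quad R_\star=A_\star\langle\partial_x\rangle .
\]
Expansion at $\star$ embeds $A$ in $A_\star$. The derivation $\delta=-z\partial_z$ of $A$ extends to $A_\star$ as $-(x+\star)\partial_x$, or as $x\partial_x$ if $\star=\infty$. In each case this is $\partial_x$ times a unit of $A_\star$, so $R_\star=A_\star\langle\eta\rangle$, with $\eta a=a\eta+\delta(a)$.

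The germ at $\star$ of a holonomic $R$-module $\M$ is $\M_\star=R_\star\otimes_R\M=A_\star\otimes_A\M$. The singular set $S(\M)$ is the finite set of those $s\in\C^*$ for which $\M_s$ is not a free $\C[[x]]$-module of finite rank.

For $\star\in\{0,\infty\}$, a holonomic $R_\star$-module $N$ is a formal connection. Put $D=\C[[x]]\langle x\partial_x\rangle$, and let $V_0N$ be the term of index zero of the canonical good filtration of $N$ (\cite[\S 2]{GL2}). All we need to know about it is that it is a $D$-submodule of $N$, functorial in $N$, with $N=\bigcup_{k\geqslant0}x^{-k}V_0N$.

\vs

{\bf 3. Microdifference rings and local transforms.}

Let $C$ be a commutative $\C$-algebra with a derivation $\delta$. The Laurent series in $\theta$ with coefficients in $C$, written on the left, form a ring $C((\theta))$ under the usual composition of symbols $FP=\sum_\alpha\frac1{\alpha!}\,\partial_\eta^\alpha F\cdot\delta^\alpha P$. Explicitly,
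\begin{equation}\label{prod}
\Big(\sum_i a_i\theta^i\Big)\Big(\sum_j p_j\theta^j\Big)
=\sum_{i,j}\ \sum_{\alpha\geqslant0}\binom{-i}{\alpha}\,a_i\,\delta^\alpha(p_j)\,\theta^{\,i+j+\alpha}.
\end{equation}
The leading coefficient of a non-zero series is the coefficient of the lowest power of $\theta$ that occurs in it.

The $a_i$ are not differentiated in (\ref{prod}), so they may be taken in any $C$-module $H$. Thus each $P\in C((\theta))$ defines a map $F\mapsto FP$ on the space $H((\theta))$ of Laurent series with coefficients in $H$, and this map is functorial in the $C$-module $H$.

\begin{Lemma}\label{tri}
If the leading coefficient of $P$ acts bijectively on $H$, then $F\mapsto FP$ is bijective on $H((\theta))$.
\end{Lemma}

\begin{proof}
Let $p\,\theta^r$ be the lowest term of $P$, and let $F=\sum a_i\theta^i$. By (\ref{prod}), the coefficient of $\theta^{n+r}$ in $FP$ is
\[
a_n\,p+(\text{a $C$-linear combination of the $a_i$ with $i<n$}).
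\]
If $F\neq0$, taking the least $n$ with $a_n\neq0$ shows that $FP\neq0$. To solve $FP=G$ with $G\in H[[\theta]]\theta^{m+r}$, put $a_n=0$ for $n<m$ and determine $a_m,a_{m+1},\dots$ in turn.
\end{proof}

From now on $\delta=-z\partial_z$. We will use the following rings.
\begin{enumerate}
\item In $A((\theta))$, formula (\ref{prod}) and Taylor's formula give $f(\eta)z=zf(\eta-1)$ for $f\in K$. So $B=\bigoplus_k z^kK$ is a subring of $A((\theta))$. It consists of {\it the series whose coefficients have poles of bounded order at $0$ and at $\infty$}.

\item $E_\star=\C[[x]]((\theta))$ is the ring of microdifference operators at $\star$, denoted $\MM^{(\star,\infty)}$ in \cite{GL2}.

\item $B_\star\subset A_\star((\theta))$ is the set of {\it series whose coefficients have poles of bounded order at $\star$}. For $s\in\C^*$ this is just $E_s$. For $\star\in\{0,\infty\}$ it is $\bigcup_k x^{-k}E_\star$, which is a subring because $\delta=\mp x\partial_x$ does not increase the order of a pole.
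\end{enumerate}
The ring $B_\star$ contains $B$ and $R_\star$, and the two inclusions agree on $R$.

\begin{Definition}[{\cite[\S 3]{GL2}}]
Let $N$ be a holonomic $R_\star$-module. Its local Mellin transform is the $B$-module
\[
\MM^{(\star,\infty)}(N)=
\begin{cases}
E_\star\otimes_{R_\star}N&\text{if }\star\in\C^*,\\[1mm]
B\otimes_{K\langle x\rangle}\big(E_\star\otimes_D V_0N\big)&\text{if }\star\in\{0,\infty\}.
\end{cases}
\]
In the second case $K\langle x\rangle$ is the subring of $B$ generated by $K$ and $x=\Phi^{\pm1}$, so the outer tensor product makes the difference operator invertible.\footnote{At every point we let $\theta^{-1}=\eta$ act as $-z\partial_z$ and $\Phi$ as $z$, as in \cite{GS}. This is forced if $\Xi_\star$ is to be a morphism of difference modules. The arXiv text of \cite{GL2} writes the definition at $\infty$ with $-x\partial_x$ and $x$ in these roles; it has to be read through the substitution $(\eta,\Phi)\mapsto(-\eta,\Phi^{-1})$ induced by $x=z^{-1}$.}
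\end{Definition}

\begin{Lemma}\label{ext}
For every $\star$, there is a functorial isomorphism of $B$-modules $\MM^{(\star,\infty)}(N)\cong B_\star\otimes_{R_\star}N$.
\end{Lemma}

\begin{proof}
For $\star\in\C^*$ this is the definition, so let $\star\in\{0,\infty\}$. If $\Lambda$ is one of the rings $K\langle x\rangle$, $E_\star$, $D$, then $\Lambda'=\bigcup_k x^{-k}\Lambda$ is $B$, $B_\star$, $R_\star$ respectively. Each $x^{-k}\Lambda$ is a free right $\Lambda$-module of rank one. Hence, for a $\Lambda$-module $L$,
\[
\Lambda'\otimes_\Lambda L=\varinjlim\,\big(L\stackrel{x}{\longrightarrow}L\stackrel{x}{\longrightarrow}\cdots\big)=:L[x^{-1}],
\]
which depends only on the action of $x$. It follows that $B\otimes_{K\langle x\rangle}L\to B_\star\otimes_{E_\star}L$ is bijective for every $E_\star$-module $L$, and that $R_\star\otimes_DV_0N=N$. Therefore
\[
\MM^{(\star,\infty)}(N)\cong B_\star\otimes_DV_0N\cong B_\star\otimes_{R_\star}N.\qedhere
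\]
\end{proof}

For a holonomic $R$-module $\M$, the lemma gives
\begin{equation}\label{base}
\MM^{(\star,\infty)}(\M_\star)\cong B_\star\otimes_R\M\cong B_\star\otimes_B\MM(\M)_\infty .
\end{equation}
We let $\Xi_\star:\MM(\M)_\infty\to\MM^{(\star,\infty)}(\M_\star)$ be the map $v\mapsto1\otimes v$. It is $B$-linear and functorial in $\M$. It is the map of \cite[Lemma 5]{GL2}, since both are $B$-linear and both send $1\otimes m$ to the class of the germ of $m$, for $m$ in a set of generators of $\M$.

\begin{Lemma}\label{van}
If $s\in\C^*\smallsetminus S(\M)$, then $\MM^{(s,\infty)}(\M_s)=0$.
\end{Lemma}

\begin{proof}
Let $m\in\M_s$. As $\M_s$ is a noetherian $\C[[x]]$-module, some $\eta^dm$ is a $\C[[x]]$-linear combination of the $\eta^im$ with $i<d$. So $Qm=0$ for some $Q\in R_s$ with leading coefficient $1$. By Lemma \ref{tri} we have $E_s=E_sQ$, hence $F\otimes m=0$ for all $F\in E_s$.
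\end{proof}

\vs

{\bf 4. Formal stationary phase.}

\begin{proof}[Proof of the theorem]
Write $\MM(\M)_\infty=B/BP$ as in Lemma \ref{cyc}, and let $p\in A\smallsetminus\{0\}$ be the leading coefficient of $P\in A((\theta))$. Let $T$ be the finite set formed by $0$, $\infty$, the points of $S(\M)$ and the zeros of $p$ in $\C^*$. Put
\[
A_T=\bigoplus_{\star\in T}A_\star,\qquad B_T=\bigoplus_{\star\in T}B_\star\subset A_T((\theta)),\qquad H=A_T/A,
\]
where $A$ is embedded diagonally. By (\ref{base}), the map $(\Xi_\star)_{\star\in T}$ is the natural map
\begin{equation}\label{goal}
B/BP\longrightarrow B_T/B_TP .
\end{equation}
By Lemma \ref{van}, the points of $T$ outside $S(\M)\cup\{0,\infty\}$ contribute zero to the target. So (\ref{goal}) is $\Xi$, and we must show that it is bijective.

{\it Step 1: $p$ acts bijectively on the $A$-module $H$.} Multiplication by $p$ is injective on $A_T$, so the snake lemma gives an exact sequence
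\[
0\longrightarrow\ker(p\,|\,H)\longrightarrow A/pA\longrightarrow A_T/pA_T\longrightarrow H/pH\longrightarrow0 .
\]
Since $A_0$ and $A_\infty$ are fields, $A_T/pA_T=\bigoplus_{s\in T\cap\C^*}\C[[z-s]]/(p)$. Since $T$ contains the zeros of $p$, the middle arrow is bijective by the Chinese remainder theorem.

{\it Step 2: Reduction of coefficients modulo $A$ gives an exact sequence}
\begin{equation}\label{seq}
0\longrightarrow B\longrightarrow B_T\longrightarrow H((\theta))\longrightarrow0 .
\end{equation}
The kernel of the reduction consists of the series with coefficients in $A$ whose poles at $0$ and $\infty$ have bounded order, and this is $B$. For surjectivity, take an element of $A_T$. The polar parts of its components at $0$ and $\infty$ lie in $z^{-1}\C[z^{-1}]$ and $z\C[z]$ respectively. Their sum belongs to $A$, and subtracting it leaves an element with no pole at any point of $T$. Thus every class in $H$ has a representative without poles. Lifting coefficient by coefficient, we see that $\bigoplus_{\star\in T}E_\star\subset B_T$ already maps onto $H((\theta))$.

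{\it Step 3: Conclusion.} Right multiplication by $P$ is an endomorphism of the sequence (\ref{seq}), because $A_T\to H$ is $A$-linear. It is bijective on $H((\theta))$, by Step 1 and Lemma \ref{tri}. By the snake lemma, (\ref{goal}) is bijective.

So $\Xi$ is an isomorphism of $B$-modules. It is functorial because each $\Xi_\star$ is, and the summands of its target are finite dimensional over $K$ because its source is.
\end{proof}

\begin{Remark}
The theorem involves only germs of global modules. For completeness, we check that $\MM^{(\star,\infty)}(N)$ is a difference module for every holonomic $R_\star$-module $N=R_\star/I$. Choose a non-zero $Q\in I\cap E_\star$, and let $n$ be the order of vanishing of its leading coefficient $q$. We have $\C[[x]]=\C[[x]]\,q\oplus\bigoplus_{k<n}\C x^k$, and the lowest term of $\theta^ix^k$ is $x^k\theta^i$. So the recursion in Lemma \ref{tri}, carried out with remainders, gives the usual division
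\[
E_\star=E_\star Q+\sum_{0\leqslant k<n}Kx^k .
\]
Hence $L=E_\star/E_\star Q$ has dimension at most $n$ over $K$. The same holds for $B_\star/B_\star Q$, which is either $L$ or the increasing union $L[x^{-1}]$ of semilinear images of $L$. By Lemma \ref{ext}, $\MM^{(\star,\infty)}(N)$ is a quotient of this space.
\end{Remark}

\begin{Remark}
Steps 1--3 are not specific to the torus. They hold as well for $A=\C[t]$ and $\delta=\partial_t$, with poles allowed at $\infty$ only and with $B\subset A((\theta))$ the ring of series whose coefficients have bounded degree. This is the setting of the stationary phase formula for the Fourier transform in \cite[\S 1]{GL1}.
\end{Remark}

\end{document}
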